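# Generic Absence of Singularities in a Closed Universe with Dark Spinor Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the closed Friedmann–Robertson–Walker (FRW) metric coupled to finitely many shells of massive nonlinear spinors, with no averaging of the field equations. For even convex potentials $V$, almost every solution is geodesically complete if and only if $V(s)/s^{4/3}$ is unbounded as $s\to\infty$ for at least one of the potentials. If also $\Lambda\le0$, almost every solution oscillates forever. For one shell with the quartic interaction, exactly one orbit ends in a singularity. We also construct exact periodic solutions with
$$
g_{\mu\nu}=\bar R^2\big(1-\delta\cos(\pi t/t_*)+O(\varepsilon)\big)^2\,\mathrm{diag}(1,-1,-\sin^2r,-\sin^2r\sin^2\theta)
$$
uniformly in time. Here $t_*=\pi+O(\varepsilon)$, and $\varepsilon$ is twice the ratio of the Compton wavelength to $\bar R$. All nearby isotropic solutions have bounded curvature for all time.

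## 1 Introduction

The singularity theorems assume energy conditions, which a self-interacting spinor field need not obey. Gu [1] used this to propose a closed universe filled with nonlinear dark spinors (see also [2]). By averaging over a gas of solitons he obtained $a'^2+a^2=2\bar Ra+C_0$. For $-\bar R^2<C_0<0$ this has the oscillating solution $a=\bar R(1-\delta\cos t)$. The sign of $C_0$ is inferred in [1] from a numerically negative value of the integrated pressure of a soliton. That integral, however, vanishes for every stationary, rapidly decaying solution, by von Laue's identity $\int T^{ii}d^3x=-\int x^i\partial_jT^{ij}d^3x=0$. The bounce therefore needs another justification.

Most exact spinor bounces are spatially flat [3]–[6]. There, for a scalar potential, $a^3\bar\phi\phi$ is conserved, so the potential is a prescribed function of the volume. In that setting Armendáriz-Picón and Greene [4] observed that a potential growing faster than $(\bar\phi\phi)^{4/3}$ overtakes radiation. In a closed universe a single homogeneous spinor conflicts with isotropy [7], and the closed bounce of [8] uses an averaged fluid.

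The closest earlier work is that of Finster and Hainzl [9, 10], who restored isotropy by filling a shell of *free* spinors on $S^3$. They proved that bouncing solutions and special periodic solutions exist. They found numerically that a generic solution collapses after finitely many cycles, and they expected several shells to make the avoidance of a singularity less likely.

Here we put the nonlinear spinors of [1] into such shells. On $S^3$ the quantity $a^3\bar\phi\phi$ is not conserved. It can pass through zero, which switches off the repulsion, so the flat-space argument fails and singular solutions do exist. We determine exactly when they are negligible, for any number of shells (R1), and classify them for the quartic interaction (R2). We then give an explicit condition for a uniform lower bound on the radius (R3). Finally we obtain the metric of [1] as a uniform limit of exact periodic solutions (R4).

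The shell ansatz, the Bloch variables and the idea of closing an orbit by shooting come from [10]. The measure is the canonical one of [11]. The flux method comes from Aizenman [12] and Fleischer and Knauf [13], and the blow-up of the singularity follows McGehee [14].

## 2 The Basic Equations

We use units $8\pi G/3=\hbar=c=1$ and the metric
$$
ds^2=a^2(t)\,(dt^2-d\Omega_3^2),\qquad d\tau=a\,dt, \tag{2.1}
$$
where $d\Omega_3^2$ is the metric of the unit three-sphere. The spinors $\phi_k$ are classical commuting fields, and $\check\gamma_k=\bar\phi_k\phi_k$. They are divided into groups $A$, each with a mass $\mu_A\ge0$ and a potential $V_A$:
$$
\mathcal L_m=\sum_k\Re\big(i\bar\phi_k\gamma^\mu\nabla_\mu\phi_k\big)+\sum_A\big(V_A(s_A)-\mu_As_A\big),\qquad s_A=\sum_{k\in A}\check\gamma_k. \tag{2.2}
$$
Throughout we assume
$$
V_A\ \text{is smooth, even and convex},\qquad V_A(0)=0. \tag{2.3}
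$$
Thus $V_A\ge0$, and $V_A$ is nondecreasing in $|s|$. Free spinors, $V_A=0$, are allowed. (The potential is called concave in [1], but the condition $sV'>V$ imposed there shows that concave upward is meant.)

With $\hat\mu_A=\mu_A-V_A'(s_A)$, the Dirac equation and the energy momentum tensor are
$$
i\gamma^\mu\nabla_\mu\phi_k=\hat\mu_A\phi_k\qquad(k\in A), \tag{2.4}
$$
$$
T_{\mu\nu}=\sum_k\Re\big(i\bar\phi_k\gamma_{(\mu}\nabla_{\nu)}\phi_k\big)+\sum_A(s_AV_A'-V_A)\,g_{\mu\nu}. \tag{2.5}
$$

The Dirac operator $D$ of the unit $S^3$ has eigenvalues $\lambda=\pm\frac32,\pm\frac52,\dots$, with multiplicities $\lambda^2-\frac14$. In the Dirac representation, (2.4) separates as in [10]:
$$
i\partial_t(a^{3/2}\phi_k)=\begin{pmatrix}a\hat\mu_A&D\\ D&-a\hat\mu_A\end{pmatrix}(a^{3/2}\phi_k).
$$
Each group consists of one or more shells, and there are $n$ shells in all. Shell $j$ has an eigenvalue $\lambda_j$ and contains $d_j=\lambda_j^2-\frac14$ spinors,
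$$
\phi_k=a^{-3/2}\sqrt{2\pi^2/d_j}\,\begin{pmatrix}u_j^1(t)\,\chi_k\\ u_j^2(t)\,\chi_k\end{pmatrix}, \tag{2.6}
$$
where the $\chi_k$ form an $L^2$-orthonormal basis of the eigenspace. The same eigenvalue may occur in several shells. For $j\in A$ we write $\mu_j=\mu_A$ and $\hat\mu_j=\hat\mu_A$.

The group $\mathrm{Spin}(4)$ acts unitarily on each eigenspace, so any Hermitian bilinear summed over a shell is invariant. Hence $s_A$ depends only on $t$, and $T^\mu_\nu=\mathrm{diag}(\rho,-P,-P,-P)$ exactly.

The Dirac equation now reduces to $iu_j'=(\lambda_j\sigma^1+a\hat\mu_j\sigma^3)u_j$. The Bloch vector $v_j=(X_j,Y_j,Z_j)=u_j^+\vec\sigma u_j$ has constant length $N_j>0$ and obeys
$$
X_j'=-2a\hat\mu_jY_j,\qquad Y_j'=2a\hat\mu_jX_j-2\lambda_jZ_j,\qquad Z_j'=2\lambda_jY_j. \tag{2.7}
$$
Also $s_A=Z_A/a^3$, where $Z_A=\sum_{j\in A}Z_j$.

This setting contains the Lagrangian of [1], in which every spinor has its own potential $V(\check\gamma_k)$. The two eigenspinors with $\lambda=\frac32$ are Killing spinors and have constant length. The two members of that shell therefore have equal $\check\gamma_k$. Their field equations and their $T_{\mu\nu}$ are those of a group with $V_A(s)=2V(s/2)$. Any number of such pairs may be present.

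Substituting (2.4) into (2.5) gives
$$
\rho=\sum_j\frac{\lambda_jX_j}{a^4}+\sum_A(\mu_As_A-V_A),\qquad T^\mu_\mu=\sum_A(\mu_As_A+3s_AV_A'-4V_A).
$$
Because $T^\mu_\nu$ has the perfect fluid form, the full Einstein equations are equivalent to
$$
a'^2+a^2=a^4\rho+\tfrac13\Lambda a^4,\qquad a''+a=\tfrac12a^3T^\mu_\mu+\tfrac23\Lambda a^3.
$$
Define
$$
U(a,v)=\sum_j(\lambda_jX_j+\mu_jaZ_j)-a^4\sum_AV_A(Z_A/a^3)-a^2+\tfrac13\Lambda a^4. \tag{2.8}
$$
The whole system becomes
$$
a'=b,\qquad b'=\tfrac12\partial_aU,\qquad v_j'=2\,\nabla_{v_j}U\times v_j,\qquad b^2=U. \tag{2.9}
$$
Conversely, every solution of (2.9) gives an exact solution of the Einstein–Dirac equations through (2.6). We identify solutions that differ only by constant phases of the $u_j$. The system is invariant under the time reversal
$$
(t,b,Y_j)\to(-t,-b,-Y_j). \tag{2.10}
$$

Let $dv$ be the normalized area measure on the product of the spheres $|v_j|=N_j$. The first three equations of (2.9) preserve the function $b^2-U$ and the measure $da\,db\,dv$, since the motion on each sphere is Hamiltonian.

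The critical points of $b^2-U$ on the set $b^2=U$ are equilibria. They describe static universes, which are complete. Removing them leaves an invariant manifold $\Gamma$ of dimension $2n+1$. It carries the smooth, positive, invariant Liouville measure $m=\delta(b^2-U)\,da\,db\,dv$. On each of the two sheets $b=\pm\sqrt U$,
$$
dm=\frac{da\,dv}{2\sqrt U}. \tag{2.11}
$$
The hypersurface $b=0$ has measure zero. "Almost every" always refers to $m$.

Put $L=\sum_j|\lambda_j|N_j$ and $2\bar R=\sum_j\mu_jN_j$. Since $V_A\ge0$,
$$
b^2\le L+2\bar Ra-a^2+\tfrac13\Lambda a^4. \tag{2.12}
$$
For $\Lambda\le0$ this gives $a\le a_{\max}:=\bar R+\sqrt{\bar R^2+L}$.

We also need a test for completeness. A geodesic with affine parameter $p$ satisfies $(d\tau/dp)^2=e+J^2/a^2$, with $e\in\{1,0,-1\}$ and $J$ constant. Define $S$ by
$$
dS=\frac{a\,d\tau}{\sqrt{1+a^2}}=\frac{a^2\,dt}{\sqrt{1+a^2}}.
$$
This is the proper time of the geodesic with $e=J=1$. On every geodesic $|dS/dp|$ is bounded. If $S$ ranges over all of $\mathbb R$, a geodesic therefore stays in a compact slab, with bounded velocity, for bounded $p$. So the spacetime is geodesically complete if and only if $S$ ranges over $\mathbb R$. We call a solution *future singular* if $S$ is bounded above, and *past singular* if it is bounded below.

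By (2.12), $|d(a^3)/dS|=3|b|\sqrt{1+a^2}\le C(1+a^3)$. On a future singular solution $a$ thus has a finite limit. The limit must be zero, since otherwise the solution could be continued. Hence
$$
\text{future singular}\ \Longrightarrow\ a\to0. \tag{2.13}
$$

## 3 Singular Solutions of the Equations

We first bound the measure of the orbits that reach a small radius. Let $h(a)>0$ be smooth, and use the time $\eta$ given by $d\eta=h\,dt$. The $\eta$-flow preserves the measure $h\,m$ wherever it is defined. Put
$$
\Phi(a)=\int_{\{v:\,U(a,v)>0\}}dv. \tag{3.1}
$$
Let $B(\ell,T)\subset\Gamma$ be the set of points with $a\ge2\ell$ whose forward orbit reaches $a=\ell$ within $\eta$-time $T$.

Consider the function $Q=|b|/(\ell h)$ on $\ell<a<2\ell$, extended by zero elsewhere. Along each of these orbits the integral $\int Q\,d\eta$, taken up to time $T$ or the end of the orbit, is at least $1$. Integrate this over $B(\ell,T)$, exchange the integrals, and use the invariance of $h\,m$ together with (2.11). The result is
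$$
\int_{B(\ell,T)}h\,dm\le T\int_\Gamma Q\,h\,dm=\frac T\ell\int_\ell^{2\ell}\Phi(a)\,da. \tag{3.2}
$$

Now suppose that some group satisfies
$$
\limsup_{s\to\infty}\frac{V_A(s)}{s^{4/3}}=\infty. \tag{3.3}
$$
If $a\le1$ and $U>0$, then (2.8) gives
$$
a^4V_A(Z_A/a^3)<K:=L+2\bar R+\tfrac13|\Lambda|. \tag{3.4}
$$
Choose $s_i\to\infty$ with $V_A(s_i)/s_i^{4/3}\to\infty$, and put $\ell_i=(K/V_A(s_i))^{1/4}\to0$. For large $i$ and $\ell_i\le a\le2\ell_i$, (3.4) implies $V_A(Z_A/a^3)<V_A(s_i)$. Therefore
$$
|Z_A|<8\ell_i^3s_i=8K^{3/4}\big(s_i^{4/3}/V_A(s_i)\big)^{3/4}=:\omega_i\to0.
$$

Under $dv$ the $Z_j$ are independent, and each is uniformly distributed on $[-N_j,N_j]$. Fixing one $j\in A$, we get $\Phi\le\omega_i/N_j$ on $[\ell_i,2\ell_i]$. So the right side of (3.2) tends to zero along $\ell=\ell_i$.

A point whose orbit has $\inf a=0$ within $\eta$-time $T$ lies in $B(\ell_i,T)$ for all large $i$. By Fatou's lemma these points form a null set. Taking the union over $T\in\mathbb N$, we conclude:
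$$
\text{for each }h,\text{ almost no orbit has }\inf a=0\text{ within a finite }\eta\text{-time}. \tag{3.5}
$$

Take $\eta=S$. By (2.13), (3.5) and (2.10), almost every solution is geodesically complete. The lifetime of a flow is lower semicontinuous, so the singular set is a countable union of closed null sets. It is therefore also of the first Baire category.

*Recurrence.* Let $\Lambda\le0$. We claim that $m$ is finite on every slab $0<a_1\le a\le a_2$. By (2.11) we must show that $U^{-1/2}$ is locally integrable on $\{U>0\}$. This is clear except near points where $U=0$ and $dU=0$.

At such a point each $v_j$ is parallel or antiparallel to $(\lambda_j,0,a\hat\mu_j)$. Direct computation gives
$$
a\,\partial_aU-4U=2a^2-\sum_j(4\lambda_jX_j+3a\hat\mu_jZ_j).
$$
The left side vanishes, so the $v_j$ cannot all be antiparallel. Hence $\lambda_jX_j>0$ for some $j$.

On that sphere use the coordinates $Z_j$ and the azimuth $\varphi$. Near the point, $\partial_\varphi^2U=-\lambda_jX_j\le-2c$ with $c>0$. With the other variables fixed, $U$ is positive on at most one interval $(\varphi_1,\varphi_2)$ of the coordinate box. By concavity, $U\ge c(\varphi-\varphi_1)(\varphi_2-\varphi)$ there. So $\int U^{-1/2}d\varphi\le\pi/\sqrt c$ uniformly, which proves the claim.

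Since $a\le a_{\max}$, we can now choose $h$ so small near $a=0$ that $\int_\Gamma h\,dm<\infty$. An orbit with finite $\eta$-lifetime must have $\inf a=0$. By (3.5) and (2.10), the $\eta$-flow is thus defined for all times on an invariant set of full measure.

By Poincaré's theorem, almost every orbit returns arbitrarily close to its initial point, at arbitrarily late and arbitrarily early times. Almost every initial point has $b\ne0$. At each close return, $a$ then crosses a fixed interval in a fixed direction. So $a$ has infinitely many minima and maxima.

*The converse.* Suppose that no group satisfies (3.3). Convexity gives $|V_A'(s)|\le V_A(2|s|)/|s|$ for $s\neq0$, and hence $|V_A'(s)|\le C(1+|s|^{1/3})$ for all $s$. For $a\le1$ it follows that $a\hat\mu_j$ is bounded, so $|v'|\le C_1$ by (2.7). It also follows that
$$
a^4V_A(Z_A/a^3)\le C\big(a|Z_A|+|Z_A|^{4/3}\big).
$$
Let $v^*_j=(N_j\,\mathrm{sgn}\lambda_j,0,0)$. Then $U\to L$ as $(a,v)\to(0,v^*)$. Choose $\kappa>0$ and $a_1\le1$ such that
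$$
U>L/4\quad\text{for }a<a_1,\ |v-v^*|<2\kappa,\qquad\text{and}\qquad 2C_1a_1/\sqrt L<\kappa.
$$

Start from any data with $a<a_1$, $|v-v^*|<\kappa$ and $b<0$. As long as $|v-v^*|<2\kappa$, we have $a'<-\sqrt L/2$. This can last for a time of at most $2a_1/\sqrt L$, during which $v$ moves by less than $\kappa$. So $a$ reaches zero. The Kretschmann scalar is at least $12(b^2+a^2)^2/a^8$, and it diverges.

We have proved the following dichotomy.

**(R1)** *Let the shells, the masses, the $N_j$ and $\Lambda$ be arbitrary, and assume (2.3).*

*(a) If at least one group satisfies (3.3), the geodesically incomplete solutions form a set of measure zero and of the first category. If also $\Lambda\le0$, almost every solution is recurrent and has infinitely many bounces and recollapses in both time directions.*

*(b) If no group satisfies (3.3), a nonempty open set of solutions ends in a curvature singularity after a finite proper time.*

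Free spinors belong to case (b). One pair with an arbitrarily weak quartic coupling puts the system in case (a), however many other shells are present.

The bound (3.2) also limits the depth of the bounces. Suppose that $q$ groups satisfy $V_A(s)\ge c|s|^p$ for $|s|\ge1$, with $c>0$ and $p>4/3$. Then (3.4) gives $|Z_A|\le Ca^{3-4/p}$ for each of them. Hence $\Phi(a)\le Ca^\nu$ for $a\le1$, with $\nu=q(3-4/p)$.

Take $\eta=\tau$ and $\beta>1/\nu$. By (3.2), the sets $B(2^{-i\beta},2^i)$ have summable measures. The Borel–Cantelli lemma gives $a\ge|2\tau|^{-\beta}$ for large $|\tau|$, almost everywhere. Since $\beta>1/\nu$ is arbitrary, almost every solution satisfies
$$
a(\tau)\ge|\tau|^{-\beta}\quad\text{for all large }|\tau|. \tag{3.6}
$$
For $q$ pairs with the quartic interaction, this holds for every $\beta>1/q$.

*The quartic interaction.* In this case the singular solutions can be classified. Let each group be a single shell with Soler's potential [15], $V_j(s)=\frac12w_js^2$, where $w_j>0$. Assume
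$$
\sum_j\pm|\lambda_j|N_j\ne0\quad\text{for every choice of signs}. \tag{3.7}
$$
This holds for $n=1$, for an odd number of equally normalized pairs, and for generic $N_j$.

Put $\zeta_j=Z_j/a$ and $d\eta=dt/a$, and write a dot for $d/d\eta$. Then (2.9) becomes the polynomial system
$$
\begin{aligned}
\dot a&=ab,\\
\dot b&=\tfrac12\sum_j(w_j\zeta_j^2+\mu_ja^2\zeta_j)-a^2+\tfrac23\Lambda a^4,\\
\dot\zeta_j&=2\lambda_jY_j-b\zeta_j,\\
\dot X_j&=2(w_j\zeta_j-\mu_ja^2)Y_j,\\
\dot Y_j&=-2(w_j\zeta_j-\mu_ja^2)X_j-2\lambda_ja^2\zeta_j,
\end{aligned} \tag{3.8}
$$
on the invariant set
$$
X_j^2+Y_j^2+a^2\zeta_j^2=N_j^2,\qquad b^2+\tfrac12\sum_jw_j\zeta_j^2=\sum_j(\lambda_jX_j+\mu_ja^2\zeta_j)-a^2+\tfrac13\Lambda a^4. \tag{3.9}
$$
The system extends smoothly to $a\le0$, and the part $0\le a\le1$ of (3.9) is compact.

On the boundary $a=0$ we have $\dot b=\frac12\sum_jw_j\zeta_j^2\ge0$. If $b$ is constant on a segment of a boundary orbit, then all $\zeta_j$ vanish on it, and hence so do all $Y_j$. The orbit is then one of the finitely many equilibria
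$$
a=\zeta_j=Y_j=0,\qquad X_j=\pm N_j,\qquad b^2=\sum_j\lambda_jX_j. \tag{3.10}
$$
By (3.7), $b\ne0$ at each of them.

Consider a future singular solution. By (2.13), $a\to0$. Since $b=d(\ln a)/d\eta$ is bounded, $\eta\to\infty$. We show that $b$ converges.

Otherwise, choose $b_1<b_2$ strictly between $\liminf b$ and $\limsup b$, such that $b_2$ is not the value of $b$ at any point (3.10). There are infinitely many descents from $b_2$ to $b_1$, starting at times $\eta_i\to\infty$, during which $b\le b_2$. Since $\dot b\ge-Ca^2$ and $a\to0$, their durations tend to infinity. Any limit point of the states at the times $\eta_i$ lies on the boundary. Its orbit has $b(0)=b_2$ and $b\le b_2$ on $[0,1]$. As $b$ is nondecreasing there, it is constant, so the point is an equilibrium. This contradicts the choice of $b_2$.

So $b$ converges, and it is constant on the $\omega$-limit set. This set is invariant and connected, so it is a single equilibrium (3.10). At that equilibrium $b<0$, because $a\to0$.

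Near it, $(a,\zeta_j,Y_j)$ are coordinates on (3.9). The linearization is
$$
\dot a=ba,\qquad \begin{pmatrix}\dot\zeta_j\\ \dot Y_j\end{pmatrix}=\begin{pmatrix}-b&2\lambda_j\\-2w_jX_j&0\end{pmatrix}\begin{pmatrix}\zeta_j\\ Y_j\end{pmatrix}.
$$
The $j$th block has trace $-b>0$ and determinant $4w_j\lambda_jX_j$. It is a repeller if $\lambda_jX_j>0$ and a saddle if $\lambda_jX_j<0$.

The equilibrium is therefore hyperbolic. Its stable manifold has dimension $1+n_-$, where $n_-$ is the number of shells with $\lambda_jX_j<0$. Since $\sum_j\lambda_jX_j>0$, we have $n_-\le n-1$.

The $a$-axis is a stable direction, so the stable manifold meets $a>0$. On that part $a$ decays exponentially in $\eta$, and so $S$ is bounded above. For $n=1$ there is just one equilibrium with $b<0$. Its stable manifold is a curve with one branch in $a>0$. This proves the next result.

**(R2)** *For $n$ shells with separate quartic potentials satisfying (3.7), and for any $\Lambda$, the future singular solutions form a nonempty finite union of immersed submanifolds of $\Gamma$, each of codimension at least $n+1$. On each such solution $a'$ tends to a negative constant, as in a radiation universe. For $n=1$, exactly one orbit is future singular and exactly one is past singular. Every other solution is geodesically complete.*

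In particular, "almost every" in (R1) cannot be replaced by "every".

## 4 Sketch of the Oscillating Universe

Completeness does not by itself bound the curvature uniformly in time. Such a bound follows from a simple condition on the parameters. Let $\Lambda\le0$ and define
$$
\rho_*=\sum_A\sup_s\big(\mu_As-V_A(s)\big).
$$
Then (2.8) gives $U\le L-a^2+\rho_*a^4$. Suppose that
$$
0<4L\rho_*<1. \tag{4.1}
$$
The bound on $U$ is a convex function of $a^2$, and it is negative at both $a^2=2L$ and $a^2=1/(2\rho_*)$. No solution can enter the interval between these values.

So the part of the constraint set with $a^2\ge2L$ is open, compact and invariant. Each polynomial curvature invariant is a continuous function on it. This gives the following result.

**(R3)** *If $\Lambda\le0$ and (4.1) holds, every solution with $a^2\ge2L$ at one instant is geodesically complete and satisfies*
$$
(2\rho_*)^{-1/2}<a\le\bar R+\sqrt{\bar R^2+L}
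$$
*for all time. Each of its polynomial curvature invariants is bounded.*

For example, take $\Lambda=0$ and one shell with $\lambda=\frac32$ and $V_A=\frac12ws^2$, where
$$
3N\mu^2<w<\mu^4N^2/8.
$$
The first inequality is (4.1). The second gives $U>0$ at $a=\bar R$, $v=(0,0,N)$. Together they imply $\bar R^2>2L$, so the set in (R3) is not empty.

We now recover the metric of [1]. Take $\Lambda=0$ and one shell with $\lambda=\frac32$. Fix $\delta\in(0,1)$ with $\delta\ne\frac12$, and set
$$
N=\varepsilon\bar R^2,\qquad \mu=\frac{2\bar R}{N},\qquad w=(1-\delta^2)\bar R^2N^{-4/3}. \tag{4.2}
$$
Thus $\varepsilon=2/(\mu\bar R)$. For a given $\varepsilon$, either $\bar R$ or $N$ may be prescribed.

Let $V_A$ satisfy (2.3) and equal Gürsey's potential [16], $w|s|^{4/3}$, for $|s|\ge s_0=N/(54\bar R^3)$. To obtain such a potential, replace its derivative on $[-s_0,s_0]$ by a smooth, odd, nondecreasing function with the same integral over $[0,s_0]$.

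Write $a=\bar R\alpha$, $v=N(x,y,z)$ and $\xi=x+iy$. While $z\ge\frac12$ and $\alpha\le3$, we have $s\ge s_0$, and (2.9) reads
$$
\alpha''+\alpha=z,\qquad \xi'=\frac i\varepsilon f\xi-3iz,\qquad z'=3y,\qquad f=4\alpha-\tfrac83(1-\delta^2)z^{1/3}. \tag{4.3}
$$
The constraint is
$$
\alpha'^2+\alpha^2=2\alpha z-(1-\delta^2)z^{4/3}+\tfrac32\varepsilon x. \tag{4.4}
$$
For $z=1$ and $\varepsilon=0$, (4.4) is the equation of [1] with $C_0=-(1-\delta^2)\bar R^2$. Its solution is $\alpha_0=1-\delta\cos t$.

We must show that $z$ stays near $1$. This needs care, because for $\delta>\frac12$ the precession frequency $f/\varepsilon$ changes sign in every cycle. Put $f_0=4\alpha_0-\frac83(1-\delta^2)$. Then
$$
f_0(0)=\tfrac43(1-\delta)(1-2\delta)\ne0,\qquad f_0(\pi)>0,
$$
so all zeros of $f_0$ in $[0,4]$ are simple. We can therefore cut $[0,4]$ into finitely many intervals, on each of which $|f_0|\ge2c$ or $|f_0'|\ge2c$, for some $c>0$. All constants below depend only on $\delta$.

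Choose $\kappa>0$ so small that the conditions
$$
z>0,\qquad |\xi|\le\kappa,\qquad|\alpha-\alpha_0|+|\alpha'-\alpha_0'|\le\kappa \tag{4.5}
$$
imply
$$
z\ge\tfrac12,\qquad \tfrac12(1-\delta)\le\alpha\le3,\qquad |f-f_0|+|f'-f_0'|\le c.
$$
This is possible because $|z'|\le3|\xi|$.

Suppose that (4.5) holds on $[0,t_1]\subset[0,4]$, and put $\Theta(t)=\varepsilon^{-1}\int_0^tf$. On an interval where $|f|\ge c$, integration by parts gives $\int e^{-i\Theta}=O(\varepsilon)$. On an interval where $|f'|\ge c$, we use van der Corput's lemma [17]: if $|\Theta''|\ge M$ on an interval, then $|\int e^{-i\Theta}|\le8M^{-1/2}$ over that interval.

Hence $|\int_0^te^{-i\Theta}|\le C\sqrt\varepsilon$ for $t\le t_1$ and $\varepsilon\le1$. One more integration by parts, using $|z'|\le3$, gives
$$
\Big|3\int_0^tze^{-i\Theta}\,dt\Big|\le C_2\sqrt\varepsilon. \tag{4.6}
$$
The constant $C_2>0$ does not depend on the initial data.

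Now choose the data
$$
\xi(0)=2C_2\sqrt\varepsilon,\qquad z(0)>0,\qquad \alpha'(0)=0,
$$
and let $\alpha(0)=1-\delta+O(\varepsilon)$ be the smaller root of (4.4). By (4.3),
$$
\xi(t)=e^{i\Theta(t)}\Big(2C_2\sqrt\varepsilon-3i\int_0^tze^{-i\Theta}\,dt\Big). \tag{4.7}
$$
Thus $|\xi|\le3C_2\sqrt\varepsilon$ and $0\le1-z\le|\xi|^2=O(\varepsilon)$. The first equation of (4.3) then gives $\alpha-\alpha_0=O(\varepsilon)$ in $C^2$. For small $\varepsilon$ these bounds are strictly stronger than (4.5). By continuity they hold on all of $[0,4]$.

It follows that $\alpha'$ has a unique zero $t_*=\pi+O(\varepsilon)$ near $\pi$. This zero is simple and depends continuously on $\varepsilon$. By (4.6) and (4.7),
$$
\arg\xi(t_*)=\Theta(t_*)+\vartheta,\qquad|\vartheta|\le\pi/6,
$$
where both terms are continuous in $\varepsilon$. Moreover,
$$
\varepsilon\,\Theta(t_*)\to\int_0^\pi f_0\,dt=\pi\big(4-\tfrac83(1-\delta^2)\big)>0\qquad(\varepsilon\to0).
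$$
So $\arg\xi(t_*)\to\infty$. By the intermediate value theorem, it is a multiple of $\pi$ along some sequence $\varepsilon_i\to0$.

For these values, $b=Y=0$ both at $t=0$ and at $t=t_*$. By (2.10) the solution is symmetric about both instants, so it has period $2t_*$. The estimate on $[0,t_*]$ then extends to all $t$.

Finally, the concave function $\mu s-V_A(s)$ has its maximum at $s=(3\mu/4w)^3>s_0$. This gives
$$
\rho_*=\frac{27}{16(1-\delta^2)^3\bar R^2},\qquad 4L\rho_*=\frac{81\,\varepsilon}{8(1-\delta^2)^3},\qquad 2L=3\varepsilon\bar R^2.
$$
For small $\varepsilon$, (4.1) holds and the periodic solution lies in the set described in (R3). We have proved the following.

**(R4)** *For every $\delta\in(0,1)$ with $\delta\ne\frac12$, there is a sequence $\varepsilon_i\to0$ for which the model (4.2) has an exact periodic solution with*
$$
a(t)=\bar R\Big(1-\delta\cos\frac{\pi t}{t_*}+O(\varepsilon_i)\Big),\qquad t_*=\pi+O(\varepsilon_i),
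$$
*uniformly for $t\in\mathbb R$. Every solution of the same model with $a^2\ge3\varepsilon_i\bar R^2$ at one instant is geodesically complete and has bounded curvature. This includes all solutions near the periodic one.*

The range $\delta=0.96$–$0.99$ proposed in [1] is covered. The ratio of the largest radius to the smallest tends to $(1+\delta)/(1-\delta)$, which can be made arbitrarily large.

The potential in (R4) lies exactly at the threshold of (R1). One may add to it an even convex term that vanishes for $|s|\le8N/((1-\delta)\bar R)^3$ and grows quadratically. This leaves the periodic solution unchanged and does not increase $\rho_*$. The modified model then satisfies both (R4) and (R1)(a).

These results concern classical spinors that fill shells and are spread over the whole sphere, whereas [1] pictures localized solitons. Genericity and stability are meant within the homogeneous and isotropic system (2.9). We make no claim about anisotropic or inhomogeneous perturbations, and we have not fitted the parameters to observations.
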